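\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\sig}{\sigma}
\newcommand{\del}{\delta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\scrC}{\mathscr{C}}
\newcommand{\scrD}{\mathscr{D}}
\newcommand{\scrR}{\mathscr{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\To}{\Rightarrow}
\newcommand{\iy}{\infty}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Leb}{\mathrm{Leb}}

\begin{document}

\title[Heavy traffic limit via a change of clock]{Heavy traffic limit with discontinuous coefficients via a change of clock}
\author{Claude}
\date{Autonomous unpublished manuscript}

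\begin{abstract}
Atar and Miyazawa showed that a single server queue whose arrival and service rates are step functions of the queue length converges, in heavy traffic, to a reflected diffusion with discontinuous coefficients. This paper gives a short proof of their theorem, including weak existence and uniqueness in law for the limit equation. The proof rests on a deterministic stability estimate for a time change equation that is solved by both the queue and the diffusion. It needs no martingale for the queue, no tightness argument and no martingale problem. The arrival and service processes enter only through their functional central limit theorem, so the renewal assumption can be dropped. This answers a question raised in the original paper.
\end{abstract}

\maketitle

\section{Introduction}

This paper has two aims. The first is to give a simpler proof of the heavy traffic limit theorem of Atar and Miyazawa \cite[Theorem 2.1]{AM}. The second, which takes no additional work, is to show that the theorem holds whenever the arrival and service primitives satisfy a functional central limit theorem (FCLT). This question is raised in \cite[Remark 2.3]{AM}, where a negative answer is expected.

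The model is the \emph{multi-level queue}. It has one server and an infinite buffer. Finitely many thresholds divide the values of the queue length into levels, and the two renewal processes that generate arrivals and services are run at speeds that depend on the current level. Every level is critically loaded. The theorem states that the diffusion scaled queue length converges weakly to a reflected diffusion whose drift and diffusion coefficients jump at the thresholds.

Our proof is based on two observations. First, by critical loading, the arrival and service speeds agree to first order on every level at which the server works. Hence both primitives run on essentially one clock. When time is measured by this clock, the diffusion coefficient disappears, and what remains is a reflected equation with additive noise and piecewise constant drift.

Second, this equation is stable under uniform perturbations of the noise. Given two solutions, let $m$ be the time that they spend in different levels. Up to the perturbation, their distance is at most a constant times $m$. They can therefore be in different levels only when each is within a distance of order $m$ from a threshold. If just one of them has a continuous local time, then the time it spends there during a short interval is a small multiple of $m$, and the estimate closes. Nothing is required of the other solution, so it may be the queue. It may also be an arbitrary weak solution of the limit equation. Thus a single estimate gives both convergence and uniqueness.

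Apart from the FCLT and Skorohod's representation theorem, the only probabilistic tools are the textbook facts about Brownian motion listed in \S\ref{sec:prelim}. None of them concerns queues or equations with discontinuous coefficients.

\subsection{Related work}

\emph{On the multi-level queue.}
The proof in \cite{AM} is, to our knowledge, the only earlier proof of the theorem. It places the Daley--Miyazawa decompositions \cite{DM} of the arrival and departure counts on one filtration and computes their quadratic and cross variations. It then proves tightness and identifies the subsequential limits by martingale limit theorems and uniform integrability. Uniqueness is proved separately, by localizing a martingale problem. None of these steps is needed here. Among later works, Kobayashi, Miyazawa and Sakuma \cite{KMS} study limits of stationary distributions under more general state dependence, and Miyazawa \cite{Miy} carries the semimartingale method over to networks under Lipschitz type conditions.

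\emph{On time change equations.}
Representing a Markov process as the solution of a time change equation, and deriving limit theorems from the continuity of that equation, are classical ideas; see Helland \cite{Hel} and Ethier and Kurtz \cite[Chapter 6]{EK}. So is the construction of weak solutions by a change of measure and a change of time \cite[\S\S5.3, 5.5]{KS}.

\emph{On path-by-path uniqueness.}
Davie \cite{Dav} proved that an equation with bounded measurable drift and additive Brownian noise has exactly one solution for almost every path of the noise. We borrow from that work the strategy of transferring a property of Brownian paths to one solution by Girsanov's theorem, and then comparing all other solutions with that one. Catellier and Gubinelli \cite{CG} relate this phenomenon to the regularity of occupation measures, and Gassiat and M\k{a}dry \cite{GM} treat reflected equations. For one-dimensional drifts of bounded variation, local time is known to govern the sensitivity to the initial condition; see Aryasova and Pilipenko \cite{AP}. Our Lemma \ref{lem:stab} is an elementary instance of these ideas. It is proved directly, and no result of these papers is used.

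\subsection{Paper organization and notation}

The model and the results are stated in \S\ref{sec:model}. The deterministic part of the argument is in \S\ref{sec:tce}, and the probabilistic part is in \S\ref{sec:proof}.

Let $\R_+=[0,\iy)$, and let $\|\cdot\|$ be the maximum norm on $\R^N$. For a path $\xi$, put $\|\xi\|^*_T=\sup_{t\le T}\|\xi(t)\|$. We write u.o.c.\ for uniformly on compacts, $\To$ for convergence in distribution, and $\Leb$ for Lebesgue measure. The spaces $\scrC(\R_+,E)$ and $\scrD(\R_+,E)$ of continuous and c\`adl\`ag paths carry the u.o.c.\ and the $J_1$ topology, respectively. The nondecreasing members of $\scrC(\R_+,\R_+)$ that vanish at $0$ form $\scrC^\uparrow(\R_+,\R_+)$. Let $\scrC_+$ and $\scrD_+$ consist of the paths $\psi$ in $\scrC(\R_+,\R)$ and $\scrD(\R_+,\R)$, respectively, with $\psi(0)\ge0$.

The Skorohod map $\Gamma=(\Gamma_1,\Gamma_2)$ is defined on $\scrD_+$ by
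\[
\Gamma_2(\psi)(t)=\sup_{s\le t}\max(0,-\psi(s)),\qquad \Gamma_1(\psi)=\psi+\Gamma_2(\psi).
\]
By Skorohod's lemma \cite[Theorem 6.1]{CY}, $\Gamma(\psi)$ is the only c\`adl\`ag pair $(\phi,\eta)$ such that $\phi=\psi+\eta\ge0$, $\eta$ is nondecreasing, $\eta(0)=0$ and $\int\phi\,d\eta=0$. The formula shows that
\begin{equation}\label{eq:Gamma}
\|\Gamma(\psi)-\Gamma(\tilde\psi)\|^*_T\le2\|\psi-\tilde\psi\|^*_T,
\qquad
\Gamma(\psi\circ\tau)=\Gamma(\psi)\circ\tau,
\end{equation}
for every increasing homeomorphism $\tau$ of $\R_+$.

\section{Model and main results}\label{sec:model}

The model and the heavy traffic conditions are those of \cite{AM}.

\subsection{Sequence of queueing models}

Fix $K\ge2$. A \emph{threshold vector} is a vector $r=(r_0,\dots,r_{K-1})$ with $0=r_0<r_1<\dots<r_{K-1}$. The \emph{level} of $x\in\R_+$ is
\[
J(x;r)=\#\{i:r_i<x\}\in\{0,1,\dots,K\}.
\]
Thus level $0$ is $\{0\}$, level $i$ is $(r_{i-1},r_i]$ for $1\le i<K$, and level $K$ is $(r_{K-1},\iy)$.

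The primitives $A$ and $S$ are independent renewal counting processes. Their inter-event times are positive, have mean $1$, and have variances $\sig_A^2,\sig_S^2\in(0,\iy)$, respectively. The $n$-th system has a threshold vector $\ell^n$, arrival rates $\la^n_0,\dots,\la^n_K>0$ and service rates $\mu^n_1,\dots,\mu^n_K>0$. It starts empty, and its queue length $X^n$ is determined by
\begin{equation}\label{eq:model}
\begin{gathered}
X^n=A\circ U^n-S\circ V^n,\qquad
U^n=\sum_{i=0}^K\la^n_iH^n_i,\qquad
V^n=\sum_{i=1}^K\mu^n_iH^n_i,\\
H^n_i(t)=\Leb\{s\le t:J(X^n(s);\ell^n)=i\}.
\end{gathered}
\end{equation}
Solving these equations from one jump to the next defines $X^n$ as a measurable function of $(A,S)$. Since $V^n$ is frozen while the system is empty, $X^n\ge0$. The cumulative idle time is $I^n=H^n_0$.

\subsection{Heavy traffic conditions and main theorem}

Assume that, as $n\to\iy$,
\begin{equation}\label{eq:ht}
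\begin{gathered}
\hat\ell^n:=n^{-1/2}\ell^n\to\ell,\qquad \bar\la^n_0:=n^{-1}\la^n_0\to\la_0,\\
n^{-1/2}(\la^n_i-n\la_i)\to\hat\la_i,\qquad
n^{-1/2}(\mu^n_i-n\mu_i)\to\hat\mu_i,\qquad 1\le i\le K.
\end{gathered}
\end{equation}
Here $\ell$ is a threshold vector, $\la_0>0$, $\hat\la_i,\hat\mu_i\in\R$, and the load is critical: $\la_i=\mu_i>0$ for $1\le i\le K$. The scaled processes are
\[
\hat X^n=n^{-1/2}X^n,\qquad \hat I^n=n^{1/2}\bar\la^n_0I^n.
\]
Put $\kappa=\sig_A^2+\sig_S^2$, $b_0=0$, $\sig_0=\la_0^{1/2}\sig_A$, and
\begin{equation}\label{eq:coef}
b_i=\hat\la_i-\hat\mu_i,\qquad \sig_i=(\kappa\la_i)^{1/2},\qquad 1\le i\le K.
\end{equation}
By critical loading, $\sig_i^2=\la_i\sig_A^2+\mu_i\sig_S^2$ for $i\ge1$, as in \cite{AM}. Define
\[
b(x;r)=b_{J(x;r)},\qquad \sig(x;r)=\sig_{J(x;r)},
\]
and omit the argument $r$ when $r=\ell$. The limit equation, for $(X,L)$ with paths in $\scrC(\R_+,\R_+)\times\scrC^\uparrow(\R_+,\R_+)$, is
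\begin{equation}\label{eq:sde}
\begin{split}
&X(t)=x_0+\int_0^tb(X(s))\,ds+\int_0^t\sig(X(s))\,dW(s)+L(t),\qquad t\ge0,\\
&\int_{[0,\iy)}X(t)\,dL(t)=0.
\end{split}
\end{equation}
A weak solution is a triple $(X,L,W)$ that satisfies \eqref{eq:sde} and is adapted to a filtration for which $W$ is a standard Brownian motion.

\begin{theorem}[Atar and Miyazawa]\label{th:main}
For every probability measure $\nu$ on $\R_+$, equation \eqref{eq:sde} has a weak solution with $x_0\sim\nu$, and uniqueness in law holds. If $(X,L,W)$ is a solution with $x_0=0$, then $(\hat X^n,\hat I^n)\To(X,L)$ in $\scrD(\R_+,\R_+)\times\scrC^\uparrow(\R_+,\R_+)$.
\end{theorem}

Let $\hat A^n(t)=n^{-1/2}(A(nt)-nt)$ and $\hat S^n(t)=n^{-1/2}(S(nt)-nt)$. By the FCLT for renewal processes \cite[Theorem 14.6]{Bil}, these converge weakly to independent driftless Brownian motions with variances $\sig_A^2$ and $\sig_S^2$. We use only the following consequence.

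\begin{itemize}
\item[(F)] $(\hat A^n,\hat S^n)\To(\hat A,\hat S)$ in $\scrD(\R_+,\R^2)$, where $(\hat A,\hat S)$ has continuous paths and $(\hat A-\hat S)(\cdot/\kappa)$ is a standard Brownian motion.
\end{itemize}

\begin{theorem}\label{th:fclt}
Let $A$ and $S$ be any counting processes, that is, finite right-continuous processes that start at $0$ and move only by jumps of size $+1$. They may depend on each other and on $n$. Assume \eqref{eq:ht}, and assume {\rm(F)} for some $\kappa>0$. Define the coefficients by \eqref{eq:coef}, with $b_0=0$ and any $\sig_0>0$. Then the conclusions of Theorem \ref{th:main} hold.
\end{theorem}

The two theorems are proved together in \S\ref{sec:proof}, using the tool developed in the next section.

\begin{remark}[About the FCLT assumption]
The doubt expressed in \cite[Remark 2.3]{AM} concerns the dependence of the solution of \eqref{eq:sde} on $W$ when $\sig$ is discontinuous. That dependence plays no role here. The primitives approximate a different Brownian motion, the one of which $\int\sig(X)\,dW$ is a time change, and we show that $(X,L)$ is a continuous function of it on a set of full measure.
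\end{remark}

\begin{remark}[About extensions]
The proof needs all the primitives to run on one clock. It does not cover networks whose stations change speed in different proportions, or queues that use a different renewal process on each level. The semimartingale method of \cite{AM,Miy} does not depend on a common clock.
\end{remark}

\section{A time change equation}\label{sec:tce}

This section is deterministic. Given \emph{data} $(w,r)$, where $w\in\scrD_+$ and $r$ is a threshold vector, consider the following equation for $(x,\eta)\in\scrD(\R_+,\R_+^2)$:
\begin{equation}\label{eq:x}
(x,\eta)=\Gamma\Big(w\circ\tau+\int_0^\cdot b(x(s);r)\,ds\Big),
\qquad
\tau=\int_0^\cdot\sig^2(x(s);r)\,ds.
\end{equation}
With $\beta=b/\sig^2$, consider also the following equation for $(z,\zeta)\in\scrD(\R_+,\R_+^2)$, together with an associated clock $\theta$:
\begin{equation}\label{eq:z}
(z,\zeta)=\Gamma\Big(w+\int_0^\cdot\beta(z(u);r)\,du\Big),
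\qquad
\theta=\int_0^\cdot\sig^{-2}(z(u);r)\,du.
\end{equation}
Fix $c\ge1$ that bounds $\sig_i^2$, $\sig_i^{-2}$ and $|b_i|\sig_i^{-2}$ for $0\le i\le K$. The slopes of $\tau$ and $\theta$ lie in $[c^{-1},c]$, so both are increasing bi-Lipschitz bijections of $\R_+$.

\begin{lemma}\label{lem:clock}
A pair $(x,\eta)$ solves \eqref{eq:x} if and only if $(x,\eta)=(z,\zeta)\circ\theta^{-1}$ for a solution of \eqref{eq:z} with the same data. In that case $\tau=\theta^{-1}$.
\end{lemma}

\begin{proof}
Let $\tau$ and $\theta$ be any mutually inverse increasing bi-Lipschitz bijections of $\R_+$, and let $(x,\eta)=(z,\zeta)\circ\tau$. Since $\tau'(t)\,\theta'(\tau(t))=1$ for a.e.\ $t$, the formula for $\tau$ in \eqref{eq:x} is equivalent to the formula for $\theta$ in \eqref{eq:z}. When they hold, the substitution $u=\tau(s)$ gives
\[
\int_0^{\tau(t)}\beta(z(u);r)\,du=\int_0^tb(x(s);r)\,ds.
\]
By the second part of \eqref{eq:Gamma}, the two equations involving $\Gamma$ are then equivalent.
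\end{proof}

Let $\rho(x)=\min_{0\le i<K}|x-\ell_i|$ be the distance from $x$ to the nearest threshold, including $\ell_0=0$.

\begin{definition}\label{def:good}
A path $z\in\scrC(\R_+,\R_+)$ is \emph{regular} if for all $T,\gamma>0$ there is $h\in(0,1]$ such that
\begin{equation}\label{eq:reg}
\Leb\{s\in[u,u+h]:\rho(z(s))\le\eps\}\le\gamma\eps
\qquad\text{for all }u\in[0,T],\ \eps\ge0.
\end{equation}
A path $w\in\scrC_+$ is \emph{good} if \eqref{eq:z} with data $(w,\ell)$ has a solution in which $z$ is regular.
\end{definition}

\begin{lemma}\label{lem:stab}
Let $w$ be good. Then \eqref{eq:x} with data $(w,\ell)$ has exactly one solution, a continuous path denoted by $\Phi(w)$. If $(x^n,\eta^n)$ solves \eqref{eq:x} with data $(w^n,r^n)$, where $w^n\to w$ u.o.c.\ and $r^n\to\ell$, then $(x^n,\eta^n)\to\Phi(w)$ u.o.c. In particular, $\Phi$ is continuous on the set of good paths.
\end{lemma}

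\begin{proof}
Let $(z,\zeta)$ solve \eqref{eq:z} with data $(w,\ell)$ and with $z$ regular. Let $\theta$ be its clock and $\tau=\theta^{-1}$. By Lemma \ref{lem:clock}, $(x,\eta)=(z,\zeta)\circ\tau$ solves \eqref{eq:x}, and it is continuous because $w$ is. It suffices to show that $(x^n,\eta^n)\to(x,\eta)$, since uniqueness then follows by taking a constant sequence.

Let $z^n,\zeta^n,\theta^n,\tau^n$ correspond to $(x^n,\eta^n)$ as in Lemma \ref{lem:clock}. Call $s$ a \emph{mismatch time} if $J(z^n(s);r^n)\ne J(z(s);\ell)$, and let $m^n(u)$ be the measure of the set of mismatch times in $[0,u]$. At all other times, the integrands in \eqref{eq:z} are the same for the two solutions. Hence, by \eqref{eq:Gamma},
\begin{equation}\label{eq:diff}
\begin{split}
\|(z^n,\zeta^n)-(z,\zeta)\|^*_u&\le2\|w^n-w\|^*_u+4c\,m^n(u),\\
\|\theta^n-\theta\|^*_u&\le c\,m^n(u).
\end{split}
\end{equation}
At a mismatch time $s$, there is an $i$ such that exactly one of $z^n(s)-r^n_i$ and $z(s)-\ell_i$ is positive. Then $|z(s)-\ell_i|$ is at most the distance between these two numbers, so
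\begin{equation}\label{eq:near}
\rho(z(s))\le|z^n(s)-z(s)|+\|r^n-\ell\|.
\end{equation}

Fix $T$, take $h$ from Definition \ref{def:good} with $\gamma=1/(8c)$, and put
\[
\del_n=2\|w^n-w\|^*_{T+1}+\|r^n-\ell\|.
\]
Let $u\le T$. By \eqref{eq:diff} and \eqref{eq:near}, every mismatch time $s\in[u,u+h]$ satisfies $\rho(z(s))\le\del_n+4c\,m^n(u+h)$. Thus \eqref{eq:reg} gives
\[
m^n(u+h)-m^n(u)\le\frac{\del_n+4c\,m^n(u+h)}{8c}\le\frac{\del_n+m^n(u+h)}2,
\]
that is, $m^n(u+h)\le2m^n(u)+\del_n$. Iterating from $m^n(0)=0$, we obtain
\[
m^n(T)\le2^{\lceil T/h\rceil}\del_n\to0.
\]
Since $T$ is arbitrary, \eqref{eq:diff} shows that $(z^n,\zeta^n,\theta^n)\to(z,\zeta,\theta)$ u.o.c. Also $\tau^n\to\tau$ u.o.c., because, with $u=\tau(t)$,
\[
|\tau^n(t)-\tau(t)|=|\tau^n(\theta(u))-\tau^n(\theta^n(u))|\le c\,|\theta(u)-\theta^n(u)|.
\]
As $(z,\zeta)$ is uniformly continuous on compacts, $(z^n,\zeta^n)\circ\tau^n\to(z,\zeta)\circ\tau$ u.o.c.
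\end{proof}

\section{Proof of main results}\label{sec:proof}

To apply Lemma \ref{lem:stab}, we check that Brownian paths are good (Lemma \ref{lem:good}), and that \eqref{eq:x} is solved by the diffusion (Lemma \ref{lem:sde}) and by the queue (Lemma \ref{lem:queue}).

\subsection{Preliminaries}\label{sec:prelim}

For a probability measure $\nu$ on $\R_+$, let $P_\nu$ be the law on $\scrC_+$ of Brownian motion with initial distribution $\nu$, zero drift and unit variance. Let $Y$ be the coordinate process on $\scrC_+$, and let $\{\calF^Y_t\}$ be its natural filtration. We use four classical facts. In the first three, the case of general $\nu$ follows from that of a fixed starting point by conditioning on $Y(0)$.

\begin{itemize}
\item[(i)] (L\'evy; see \cite[\S3.6.C]{KS}.) Under $P_\nu$, the processes $\Gamma_1(Y)$ and $|Y|$ have the same law. This is Tanaka's formula combined with Skorohod's lemma.

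\item[(ii)] (Trotter \cite[Theorem 3.6.11]{KS}.) For $P_\nu$-a.e.\ path there is a continuous function $\Lambda$ on $\R_+\times\R$ such that $\Leb\{s\le t:Y(s)\in E\}=\int_E\Lambda(t,a)\,da$ for all $t$ and all Borel sets $E$.

\item[(iii)] (Girsanov \cite[Corollaries 3.5.2 and 3.5.13]{KS}.) Let $\alpha$ be a bounded $\{\calF^Y_t\}$-progressively measurable process. There is a Borel probability measure $Q$ on $\scrC_+$, equivalent to $P_\nu$ on each $\calF^Y_t$, under which $Y-\int_0^\cdot\alpha(s)\,ds$ is an $\{\calF^Y_t\}$-Brownian motion with initial distribution $\nu$.

\item[(iv)] (L\'evy; Dambis, Dubins and Schwarz \cite[Theorems 3.3.16 and 3.4.6]{KS}.) Let $M$ be a continuous $\{\calF_t\}$-local martingale with $M(0)=0$. If $\br{M}(t)=t$ for all $t$, then $M$ is a standard $\{\calF_t\}$-Brownian motion. If $\br{M}(\iy)=\iy$ a.s., then $M=\tilde B\circ\br{M}$ for a standard Brownian motion $\tilde B$ independent of $\calF_0$.
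\end{itemize}

\subsection{Key lemmas and proof of Theorems \ref{th:main} and \ref{th:fclt}}

\begin{lemma}\label{lem:good}
For every $\nu$, there is a Borel set of good paths with $P_\nu$-measure one.
\end{lemma}

Since $\Phi$ is continuous on this set, $\Phi(B)$ is an a.s.\ defined random element whenever $B$ has law $P_\nu$, and its law depends only on $\nu$.

\begin{lemma}\label{lem:sde}
Equation \eqref{eq:sde} has a weak solution with $x_0\sim\nu$. Every such solution satisfies $(X,L)=\Phi(B)$ a.s.\ for some process $B$ with law $P_\nu$.
\end{lemma}

The third lemma is a statement about sample paths, in which $A$ and $S$ may depend on $n$.

\begin{lemma}\label{lem:queue}
Suppose that $(\hat A^n,\hat S^n)$ converges u.o.c.\ to a continuous path $(\hat A,\hat S)$, and let $B=(\hat A-\hat S)(\cdot/\kappa)$. Then $(\hat X^n,\hat I^n)$ solves \eqref{eq:x} with data $(w^n,\hat\ell^n)$ for some $w^n\in\scrD_+$ with $w^n\to B$ u.o.c.
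\end{lemma}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:fclt}]
Lemma \ref{lem:sde} gives weak existence and shows that $\nu$ determines the law of $(X,L)$. It then also determines the law of $(X,L,W)$, because $W=\int_0^\cdot\sig(X)^{-1}(dX-b(X)\,ds-dL)$.

The $n$-th system is a measurable function of $(\hat A^n,\hat S^n)$. By (F) and Skorohod's representation theorem \cite[Theorem 6.7]{Bil}, we may therefore assume that $(\hat A^n,\hat S^n)\to(\hat A,\hat S)$ a.s. The convergence is u.o.c., since the limit is continuous. The process $B$ of Lemma \ref{lem:queue} is a standard Brownian motion, so it is a.s.\ good by Lemma \ref{lem:good}. Lemmas \ref{lem:queue} and \ref{lem:stab} now give $(\hat X^n,\hat I^n)\to\Phi(B)$ u.o.c., a.s. By Lemma \ref{lem:sde}, $\Phi(B)$ has the law of $(X,L)$ for $x_0=0$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:good}}

Let $\scrR=\{y\in\scrC_+:\Gamma_1(y)\text{ is regular}\}$.

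\smallskip
\noindent\emph{Step 1. $P_\nu(\scrR)=1$.}
The left side of \eqref{eq:reg} is continuous in $u$ and nondecreasing in $h$ and $\eps$, so all the parameters in Definition \ref{def:good} may be taken rational. Hence the set of regular paths is the intersection, over rational $T$ and $\gamma$, of events in $\calF^Y_{T+1}$. The same is true of $\scrR$, because $\Gamma_1(Y)$ is adapted.

For $z=|Y|$, fact (ii) expresses the left side of \eqref{eq:reg} as the integral of $\Lambda(u+h,a)-\Lambda(u,a)$ over the set $\{a:\rho(|a|)\le\eps\}$. It is therefore at most
\[
4K\eps\sup_{u\le T,\ a\in\R}|\Lambda(u+h,a)-\Lambda(u,a)|.
\]
On $[0,T+1]\times\R$, the function $\Lambda$ is continuous and vanishes for $|a|>\|Y\|^*_{T+1}$, so the supremum tends to $0$ as $h\to0$. Thus $|Y|$ is $P_\nu$-a.s.\ regular, and by (i) so is $\Gamma_1(Y)$.

\smallskip
\noindent\emph{Step 2. Change of measure.}
Define
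\[
\Psi(y)=y-\int_0^\cdot\beta(\Gamma_1(y)(u))\,du,\qquad y\in\scrC_+.
\]
By construction, $\Gamma(y)$ solves \eqref{eq:z} with data $(\Psi(y),\ell)$. Hence $\Psi(y)$ is good for every $y\in\scrR$. By (iii), there is a measure $Q$, equivalent to $P_\nu$ on each $\calF^Y_t$, under which $\Psi(Y)$ is an $\{\calF^Y_t\}$-Brownian motion with law $P_\nu$. By Step 1, $\scrR$ is a countable intersection of finite-horizon events of $P_\nu$-measure one, so $Q(\scrR)=1$.

It remains to find a Borel set of full measure inside $\Psi(\scrR)$. A regular path spends zero time at the thresholds (take $\eps=0$), and $\beta$ is continuous away from them. By bounded convergence, $\Psi$ is continuous on $\scrR$. By inner regularity of $Q$, there is a $\sig$-compact set $\scrR'\subset\scrR$ with $Q(\scrR')=1$. Then $\Psi(\scrR')$ is a $\sig$-compact set of good paths, and $P_\nu(\Psi(\scrR'))\ge Q(\scrR')=1$.
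\qed

\subsection{Proof of Lemma \ref{lem:sde}}

For existence, work under the measure $Q$ just constructed. The process $B=\Psi(Y)$ is a Brownian motion for the usual $Q$-augmentation $\{\calG_u\}$ of $\{\calF^Y_u\}$, and $\Gamma(Y)$ is an adapted solution of \eqref{eq:z} with data $(B,\ell)$. Let $\theta$ be its clock and $\tau=\theta^{-1}$. By Lemma \ref{lem:clock}, $(X,L)=\Gamma(Y)\circ\tau$ solves \eqref{eq:x} with the same data.

Each $\tau(t)$ is a bounded stopping time, because $\tau(t)\le ct$ and $\{\tau(t)\le u\}=\{\theta(u)\ge t\}$. Thus $(X,L)$ is adapted to $\{\calG_{\tau(t)}\}$. By optional sampling, $M=B\circ\tau-B(0)$ is a continuous martingale for this filtration, with $\br{M}=\tau=\int_0^\cdot\sig^2(X(s))\,ds$. By (iv), $W=\int_0^\cdot\sig(X)^{-1}dM$ is a standard Brownian motion. Since $M=\int_0^\cdot\sig(X)\,dW$, equation \eqref{eq:x} becomes \eqref{eq:sde} with $x_0=B(0)\sim\nu$.

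Now let $(X,L,W)$ be any weak solution with $x_0\sim\nu$. The martingale $M=\int_0^\cdot\sig(X)\,dW$ has quadratic variation $\tau(t)=\int_0^t\sig^2(X(s))\,ds\ge t/c$. By (iv), $x_0+M=B\circ\tau$ for a process $B$ with law $P_\nu$. By Skorohod's lemma, \eqref{eq:sde} then says that $(X,L)$ solves \eqref{eq:x} with data $(B,\ell)$. Lemmas \ref{lem:good} and \ref{lem:stab} give $(X,L)=\Phi(B)$ a.s.
\qed

\subsection{Proof of Lemma \ref{lem:queue}}

Let $\bar U^n=n^{-1}U^n$ and $\bar V^n=n^{-1}V^n$. For $1\le i\le K$, let $b^n_i=n^{-1/2}(\la^n_i-\mu^n_i)$, which tends to $b_i$ by \eqref{eq:ht} and critical loading. Since $n^{-1/2}(U^n-V^n)=\sum_{i=1}^Kb^n_iH^n_i+\hat I^n$, equation \eqref{eq:model} reads
\[
\hat X^n=N^n+\sum_{i=1}^Kb_iH^n_i+\hat I^n,
\qquad
N^n:=\hat A^n\circ\bar U^n-\hat S^n\circ\bar V^n+\sum_{i=1}^K(b^n_i-b_i)H^n_i.
\]
We have $\hat X^n\ge0$ and $\int\hat X^n\,d\hat I^n=0$, so Skorohod's lemma gives
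\begin{equation}\label{eq:queue}
(\hat X^n,\hat I^n)=\Gamma\Big(N^n+\int_0^\cdot b(\hat X^n(s);\hat\ell^n)\,ds\Big).
\end{equation}
This is \eqref{eq:x} with data $(w^n,\hat\ell^n)$, where
\[
\tau^n=\int_0^\cdot\sig^2(\hat X^n(s);\hat\ell^n)\,ds=\sum_{i=0}^K\sig_i^2H^n_i,
\qquad
w^n=N^n\circ(\tau^n)^{-1}.
\]

Fix $T$. The clocks $\bar U^n$ and $\bar V^n$ are Lipschitz uniformly in $n$, so $\|N^n\|^*_T$ is bounded in $n$. By \eqref{eq:queue} and \eqref{eq:Gamma}, so is $\hat I^n(T)=n^{1/2}\bar\la^n_0H^n_0(T)$. As $\la_0>0$, it follows that $H^n_0(T)\to0$. For $i\ge1$, both $n^{-1}\la^n_i$ and $n^{-1}\mu^n_i$ tend to $\la_i=\sig_i^2/\kappa$. Hence
\[
\bar U^n-\tau^n/\kappa\to0,\qquad \bar V^n-\tau^n/\kappa\to0\qquad\text{u.o.c.}
\]
Since $(\hat A^n,\hat S^n)\to(\hat A,\hat S)$ u.o.c.\ and the limit is uniformly continuous on compacts, $N^n-B\circ\tau^n\to0$ u.o.c. Finally, $(\tau^n)^{-1}(T)\le cT$, and therefore $\|w^n-B\|^*_T\le\|N^n-B\circ\tau^n\|^*_{cT}\to0$.
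\qed

\end{document}
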